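\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\bfC{\mathbf{C}}
\def\bfO{\mathbf{O}}
\def\one{\mathbf{1}}
\def\PP{\mathcal{P}}
\def\PK{\mathcal{K}}
\def\PM{\mathcal{M}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Polarized cone decompositions for arbitrary polytopes]
{Existence and uniqueness of polarized cone decompositions for arbitrary polytopes}
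\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every continuous vector field decomposes every polytope, with arbitrary weights on its faces, into cones polarized by the field, and we determine exactly when the decomposition is unique. In particular, the two decompositions of Agapito and Godinho extend, explicitly and in only one way, to all polytopes and all base points. As an application, we find when one cone per face is enough.
\end{abstract}

\maketitle

\section{Introduction}

On a toric manifold, localization formulas become identities that write the moment polytope as a signed sum of cones. Such identities, and their relation to torus actions, have been studied by Varchenko \cite{V}, Lawrence \cite{L2}, Paradan \cite{P}, Karshon-Sternberg-Weitsman \cite{KSW} and Harada-Karshon \cite{HK}, among others.

Agapito and Godinho \cite[Theorems 4.1 and 4.2]{AG1} obtained two of them from the norm-square of the moment map. They assume that the polytope is \emph{simple}, that a base point $\eps$ is \emph{generic}, and that the weights of the faces are \emph{products} of numbers attached to the facets. A face contributes when it contains the orthogonal projection $p$ of $\eps$ onto its affine span. Its contribution is its tangent cone, with the edges flipped towards $p-\eps$ in the first identity and towards $\eps-p$ in the second.

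In this paper we remove the three hypotheses and replace $\pm(p-\eps)$ by an arbitrary vector field $v$ on $\R^d$. We look for decompositions in which a cone based at $p$ lies in the half-space $\la v(p),x-p\ra\ge0$. Our main result (Theorem~\ref{thm:main}) says that such a decomposition exists for \emph{every} polytope, \emph{every} weight and \emph{every} continuous $v$. For $d\ge2$ it is unique if and only if $v$ or $-v$ is strictly pseudomonotone, and in each of these two cases we give a closed formula. The two identities of \cite{AG1} are instances of the two formulas (Corollary~\ref{cor:eps} and Example~\ref{ex:simple}). Existence comes from a localization formula, proved in Section~\ref{se:loc} with no assumption on the critical set of $v$. Uniqueness comes from an independence criterion for polarized cones, proved in Section~\ref{se:dec}. There we also characterize the fields, continuous or not, that decompose all polyhedra uniquely (Theorem~\ref{thm:any}). We then determine all decompositions of a given polytope into polarized tangent cones and realize the nondegenerate ones by fields (Theorem~\ref{thm:converse}).

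The classical Brianchon-Gram formula uses the tangent cones at all faces of a polytope. Lawrence \cite{L2} derived from it the Lawrence-Varchenko formula, which is the case of a simple polytope and a generic constant field. Haase \cite{Ha} extended that case to non-simple polytopes by triangulating the normal cones, and proved uniqueness among decompositions based at the vertices by sweeping a hyperplane. He also observed that the terms can be obtained by grouping those of Brianchon-Gram, and our closed formulas use this idea. Degenerate constant fields are treated, modulo polyhedra containing lines, by Peterson \cite{Pe}. Agapito and Godinho returned to non-simple polytopes in \cite{AG2}. We have not been able to consult that paper, and we claim no priority for the mere existence of weighted formulas in the non-simple case. General varying polarizations were introduced by Harada and Karshon \cite{HK}. They work on manifolds, obtain identities of measures, and mention non-simple polytopes as a direction for future work. As far as we know, the existence theorem for all continuous fields, the uniqueness criteria and the converse to localization are new.

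As an application, in Section~\ref{se:single}, we show that a face contributes a single convex cone exactly when its flipped and unflipped generators span independent subspaces (Theorem~\ref{thm:single}). Hence the literal form of the formulas in \cite{AG1}, with one cone per face for all generic $\eps$, holds \emph{only} for simple polytopes. In dimension four no bounded number of signed cones per face is enough. We do not discuss the Euler-Maclaurin formulas of \cite{AG1}.

\section{Critical set of a polarizing field}\label{se:crit}

A \emph{polyhedron} is a nonempty intersection of finitely many closed half-spaces of Euclidean space $\R^d$, and a \emph{polytope} is a bounded polyhedron. Faces are nonempty and include the polyhedron itself. Throughout,
$$P=\{x\in\R^d\mid \ell_i(x)\ge0,\ i=1,\dots,N\}$$
is a polyhedron of dimension $d$, with one affine function $\ell_i$ for each facet. For a face $F$ we denote by $\Delta_F$ its affine span, by $F^\circ$ its relative interior, and by $J_F$ the set of $i$ such that $\ell_i$ vanishes on $F$. For $p\in P$, let $F_p$ be the face with $p\in F_p^\circ$. We write $\xi\perp F$ when $\la\xi,\cdot\ra$ is constant on $F$.

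Let $\PP$ be the complex vector space spanned by the characteristic functions of polyhedra. For $p,\xi\in\R^d$ we put
$$\PK(p,\xi):=\spn\{\one_{p+C}\mid C\text{ a closed convex polyhedral cone},\ \la\xi,\cdot\ra\ge0\text{ on }C\}.$$
The space $\PK(p,0)$ contains the functions $\one_{p+C^\circ}$, by induction on $\dim C$. An element of $\PK(p,0)$ belongs to $\PK(p,\xi)$ if and only if it vanishes wherever $\la\xi,x-p\ra<0$, as one sees by intersecting each cone with the complementary closed half-space.

\begin{Definition}
A \emph{polarizing field} is a map $v:\R^d\to\R^d$. A \emph{$v$-decomposition} of $f\in\PP$ is a family of functions $f_p\in\PK(p,v(p))$, $p\in\R^d$, all but finitely many zero, such that $f=\sum_pf_p$. A point $p\in P$ is \emph{critical} if $v(p)\perp F_p$. Likewise, a point $p$ of an affine subspace $A$ is a critical point of $A$ if $v(p)\perp A$.
\end{Definition}

The critical set of $P$ is $\Cr(v)=\bigcup_F\{p\in F\mid v(p)\perp F\}$. It is closed when $v$ is continuous. For $p\in P$ and $\xi\in\R^d$ we will also use the set of faces on which $\xi$ is minimal at $p$,
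\begin{equation}\label{eq:M}
\PM(p,\xi):=\{G\text{ a face of }P\mid p\in G\text{ and }\la\xi,y-p\ra\ge0\text{ for all }y\in G\}.
\end{equation}
It depends only on $F_p$ and $\xi$. It is nonempty exactly when $\xi\perp F_p$, and then $F_p$ is its smallest element.

Following \cite{KS}, we call $v$ \emph{strictly pseudomonotone} if, for all $p\ne q$,
$$\la v(p),q-p\ra\ge0\quad\Longrightarrow\quad\la v(q),q-p\ra>0.$$
Examples are the gradients of strictly convex $C^1$ functions, and the fields $p\mapsto Mp+b$ with $M+M^t$ positive definite, which need not be gradients.

\begin{Example}\label{ex:eps}
Let $v_\eps(p):=p-\eps$, and let $\beta(\eps,F)$ be the orthogonal projection of $\eps$ onto $\Delta_F$. The field $v_\eps$ is strictly pseudomonotone, and $\Cr(v_\eps)$ consists of the points $\beta(\eps,F)$ that lie in $F^\circ$. A face $G$ belongs to $\PM(p,p-\eps)$ if and only if $p$ is the point of $G$ nearest to $\eps$.
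\end{Example}

\begin{Proposition}\label{prop:dich}
Let $d\ge2$ and let $v$ be continuous. No line has two critical points if and only if $v$ or $-v$ is strictly pseudomonotone.
\end{Proposition}

\begin{proof}
The ``if'' part is immediate. Assume that no line has two critical points. If $u$ is a unit vector orthogonal to $v(p)$, then $\la v(p+tu),u\ra$ has a constant sign $\sigma(p,u)=\pm1$ for $t>0$. Taking $t=1$ we see that $\sigma$ is continuous on the set of such pairs $(p,u)$.

We claim that $\sigma(p,u)$ does not depend on $u$. The unit sphere of $v(p)^\perp$ is connected unless $d=2$ and $v(p)\ne0$. In that case, suppose that $\sigma(p,u)=1$ and $\sigma(p,-u)=-1$, so that $\la v(p\pm u),u\ra>0$. Put $u'=u-\delta v(p)$ with $\delta>0$ small. Then $\la v(p+tu'),u'\ra$ is positive at $t=\pm1$ and negative at $t=0$. This gives two critical points on a line, and the claim follows.

The resulting function $\sigma(p)$ is continuous, by compactness of the unit sphere. So it is constant, and after changing the sign of $v$ we may assume that it is $1$. Suppose that $p\neq q$ and $\la v(p),q-p\ra\ge0\ge\la v(q),q-p\ra$. The line through $p$ and $q$ then has a critical point $r\in[p,q]$. If $r\ne q$, then $\sigma(r)=1$ gives $\la v(q),q-p\ra>0$. If $r=q$, it gives $\la v(p),p-q\ra>0$. Both are contradictions.
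\end{proof}

\section{Polarized tangent cones}\label{se:cones}

In this section we define the functions that will replace the flipped cones of \cite{AG1}. No triangulation or perturbation is involved.

\subsection{Tangent cones}
For faces $G\subseteq E$ of $P$, the \emph{tangent cone} and the \emph{opposite cone} of $E$ at $G$ are
\begin{align*}
\bfC_G(E)&:=\{x\in\Delta_E\mid\ell_i(x)\ge0\text{ for }i\in J_G\setminus J_E\},\\
\bfO_G(E)&:=\{x\in\Delta_E\mid\ell_i(x)<0\text{ for }i\in J_G\setminus J_E\}.
\end{align*}
Reflection in any point of $G$ carries $\bfO_G(E)$ onto $\bfC_G(E)^\circ$. When $E$ is bounded, the Brianchon-Gram formula (see \cite[\S1.1]{Ha}) states that
\begin{equation}\label{eq:BG}
\one_E=\sum_{G\subseteq E}(-1)^{\dim G}\one_{\bfC_G(E)}.
\end{equation}
We need two related identities. The first is a classical variant of \eqref{eq:BG}. The second is essentially a vanishing property of a function introduced by Goresky, Kottwitz and MacPherson \cite[Appendix A]{GKM}. We include proofs.

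\begin{Lemma}\label{le:euler}
Let $E$ be a face of $P$, not necessarily bounded. Then
\begin{equation}\label{eq:opp}
\one_E=\sum_{G\subseteq E}(-1)^{\dim E-\dim G}\one_{\bfO_G(E)}.
\end{equation}
Moreover, if $p\in E$ and $\la\xi,x-p\ra>0$, then
\begin{equation}\label{eq:vanish}
\sum_{G\in\PM(p,\xi),\ G\subseteq E}(-1)^{\dim G}\one_{\bfC_G(E)}(x)=0.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\chi$ be the Euler characteristic of semialgebraic sets \cite[Chapter 4]{vdD}. It is additive, and equals $(-1)^k$ on a nonempty relatively open convex set of dimension $k$. If all fibres of a semialgebraic map defined on $Y$ have $\chi=0$, then $\chi(Y)=0$. Note that $\chi([a,b))=0$ for $a<b\le\infty$. In both identities we may assume that the point $x$ at which we evaluate lies in $\Delta_E$.

If $x\in E$, only $G=E$ contributes to \eqref{eq:opp}, and it contributes $1$. Let $x\notin E$, and put
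$$Y=\{y\in E\mid y+t(y-x)\in E^\circ\text{ for all small }t>0\}.$$
This is the union of the sets $G^\circ$ with $x\in\bfO_G(E)$, so the right hand side of \eqref{eq:opp} is $(-1)^{\dim E}\chi(Y)$. A ray from $x$ that misses $E^\circ$ misses $Y$. A ray from $x$ that meets $E^\circ$ in $(a,b)$ meets $Y$ in $[a,b)$. Hence $\chi(Y)=0$.

For \eqref{eq:vanish}, take $p$ as origin and put $K=\bfC_{F_p}(E)$. The faces of $K$ are the cones $K_G=\bfC_{F_p}(G)$ with $p\in G\subseteq E$. Let $H=\{y\mid\la\xi,y\ra\ge0\}$. If $G\in\PM(p,\xi)$, then $K_G\subseteq H$ and $\chi(K_G^\circ\cap H)=(-1)^{\dim G}$. Otherwise $K_G^\circ\setminus H$ is a nonempty convex open subset of $K_G^\circ$, and so $\chi(K_G^\circ\cap H)=0$. For $y\in K_G^\circ$, we have $x\in\bfC_G(E)$ if and only if $y+tx\in K$ for small $t>0$. The sum in \eqref{eq:vanish} is therefore $\chi(Y')$, where
$$Y'=\{y\in K\cap H\mid y+tx\in K\text{ for all small }t>0\}.$$
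Since $\la\xi,x\ra>0$, a line directed by $x$ meets $K\cap H$ in a closed interval that is bounded below. Its intersection with $Y'$ is obtained by deleting the maximum of this interval, if there is one. What remains is empty or of the form $[a,b)$, and so $\chi(Y')=0$.
\end{proof}

\subsection{Weighted characteristic functions}
A \emph{weight} is any function $w$ from the faces of $P$ to $\C$. The function $\one_P^w$ equals $w(F)$ on $F^\circ$ and vanishes outside $P$. There are unique numbers $c_E$ such that $w(F)=\sum_{E\supseteq F}c_E$ for all $F$, and then $\one_P^w=\sum_Ec_E\one_E$. We define the \emph{dual weight} by $w^*(E):=(-1)^{\codim E}c_E$, and we set
$$\one^w_{\bfC_G}:=\sum_{E\supseteq G}w(E)\one_{\bfC_G(E)^\circ}=\sum_{E\supseteq G}c_E\one_{\bfC_G(E)},\qquad
\one^w_{\bfO_G}:=\sum_{E\supseteq G}w^*(E)\one_{\bfO_G(E)}.$$
For $w\equiv1$ these are the characteristic functions of $\bfC_G(P)$ and $\bfO_G(P)$, and we drop the superscript. Multiplying \eqref{eq:opp} and \eqref{eq:BG} by $c_E$ and summing over $E$, we obtain
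\begin{align}
\one_P^w&=\sum_G(-1)^{\codim G}\one^w_{\bfO_G},\label{eq:wO}\\
\one_P^w&=\sum_G(-1)^{\dim G}\one^w_{\bfC_G}\qquad(P\text{ bounded}).\label{eq:wC}
\end{align}

\subsection{Polarization}
For $p\in P$ and $\xi\in\R^d$ we define the \emph{polarized tangent cones}
\begin{equation}\label{eq:PhiPsi}
\Phi^w_{p,\xi}:=\sum_{G\in\PM(p,\xi)}(-1)^{\codim G}\one^w_{\bfO_G},\qquad
\Psi^w_{p,\xi}:=\sum_{G\in\PM(p,\xi)}(-1)^{\dim G}\one^w_{\bfC_G}.
\end{equation}
They depend only on $\xi$ and on the weighted tangent cone of $P$ at $p$. The individual summands need not be polarized, but the sums are.

\begin{Proposition}\label{prop:pol}
We have $\Phi^w_{p,\xi}\in\PK(p,\xi)$ and $\Psi^w_{p,\xi}\in\PK(p,-\xi)$.
\end{Proposition}

\begin{proof}
Both functions lie in $\PK(p,0)$, because all faces in $\PM(p,\xi)$ contain $p$. Multiplying \eqref{eq:vanish} by $c_E$ and summing over the faces $E\ni p$ shows that $\Psi^w_{p,\xi}(x)=0$ when $\la\xi,x-p\ra>0$. This holds for all weights, and $\Phi^w_{p,\xi}(x)=(-1)^d\,\Psi^{w^*}_{p,\xi}(2p-x)$.
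\end{proof}

\begin{Example}\label{ex:simple}
Let $P$ be simple and let $w(F)=\prod_{i\in J_F}q_i$. Then $w^*(F)=\prod_{i\in J_F}(1-q_i)$. Let $h_i$ be equal to $1$, $q_i$ or $0$ according as $\ell_i$ is positive, zero or negative, so that
$$\one^w_{\bfC_G}=\prod_{i\in J_G}h_i,\qquad\one^w_{\bfO_G}=\prod_{i\in J_G}(1-h_i).$$
Suppose that $\xi\perp F=F_p$, and put $J=J_F$. Let $\alpha_j$, $j\in J$, be the vectors orthogonal to $F$ that are dual to the linear parts of the $\ell_j$, and let $S=\{j\mid\la\xi,\alpha_j\ra<0\}$. Then $G\in\PM(p,\xi)$ if and only if $S\subseteq J_G\subseteq J$. Summing over these subsets gives
$$\Phi^w_{p,\xi}=(-1)^{|S|}\prod_{j\in S}(1-h_j)\prod_{j\in J\setminus S}h_j,\qquad
\Psi^w_{p,\xi}=(-1)^{\dim F+|J\setminus S|}\prod_{j\in S}h_j\prod_{j\in J\setminus S}(1-h_j).$$
For $\xi=p-\eps$ and generic $\eps$, these are exactly the terms of Theorems 4.1 and 4.2 of \cite{AG1}, with their signs and with the weight $1-q_j$ on each flipped facet.
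\end{Example}

\section{Localization formulas}\label{se:loc}

In this section $P$ is a polytope and $v$ is continuous. Only the restriction of $v$ to $P$ matters.

\subsection{Indices}
Let $v_F$ be the component of $v$ parallel to a face $F$. A vector $\xi\perp F$ is \emph{generic at $F$} if it is orthogonal to no face strictly containing $F$. A critical point $p\in F^\circ$ is \emph{regular} if $v(p)$ is generic at $F$ and $p$ is an isolated zero of $v_F$ on $F$. Such a point is isolated in $\Cr(v)$. We denote by $\ind(p)$ the Poincar\'e-Hopf index of $v_F|_F$ at $p$, with $\ind(p)=1$ at a vertex.

To handle arbitrary critical sets we use the normal map from the theory of variational inequalities \cite{R}. Let $\pi_G$ be the nearest point projection onto a face $G$, and define $N_G:\R^d\to\R^d$ by
$$N_G(z):=z-\pi_G(z)+v(\pi_G(z)).$$
Its zeros are the points $z=p-v(p)$ with $G\in\PM(p,v(p))$, and at such a zero $\pi_G(z)=p\in\Cr(v)$. Since $N_G(z)-z$ is bounded, the zeros form a compact set and $N_G$ has degree $1$ on every large ball.

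Let $Z$ be an open and closed subset of $\Cr(v)$. Choose an open set $U\subset\R^d$ with $U\cap\Cr(v)=\overline U\cap\Cr(v)=Z$, and let $\ind(Z,G)$ be the Brouwer degree over $0$ of $N_G$ on the intersection of $\pi_G^{-1}(U)$ with a large ball. By excision, it is independent of $U$ and depends only on the values of $v$ near $Z$.

\begin{Lemma}\label{le:index}
\begin{enumerate}
\item[(i)] If $\Cr(v)$ is the disjoint union of compact sets $Z_1,\dots,Z_r$, then $\sum_k\ind(Z_k,G)=1$ for every face $G$.
\item[(ii)] If $p$ is regular, then $\ind(\{p\},G)$ equals $\ind(p)$ for $G\in\PM(p,v(p))$, and $0$ for the other faces.
\item[(iii)] On $P$, the field $v$ is a uniform limit of continuous fields with finitely many critical points, all of them regular.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) is the additivity of the degree.

In (ii), if $G\notin\PM(p,v(p))$ there is no zero to count. Otherwise, let $F=F_p$. The face of $G$ on which $\la v(p),\cdot\ra$ is minimal contains $F$ and is orthogonal to $v(p)$, so it is $F$. Thus $\la v(p),y-p\ra>0$ for every vertex $y$ of $G$ outside $F$. Write a point $z$ near $p-v(p)$ as $z'+n$, with $z'\in F^\circ$ and $n\perp F$. Then $\la z'-z,y-z'\ra$ is zero for the vertices $y$ of $F$ and, by continuity, positive for the other vertices of $G$. Hence $\pi_G(z)=z'$, and the components of $N_G(z)$ parallel and orthogonal to $F$ are
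$$v_F(z')\qquad\text{and}\qquad n+(v-v_F)(z').$$
Deforming $(v-v_F)(z')$ linearly to the constant $v(p)$ creates no new zero nearby. So the local degree is that of the product of $v_F$ with a translation, namely $\ind(p)$.

For (iii) we may assume that $v$ is smooth, and we add a small constant vector $c$. By Sard's theorem, for almost all $c$ the zeros of each $(v+c)_F$ on $F^\circ$ are nondegenerate. If $F\subsetneq G$, then $v_G(F)$ has measure zero in the direction space of $G$, so for almost all $c$ the field $(v+c)_G$ has no zero on $F$. All critical points are then regular. Being isolated in a compact set, they are finite in number.
\end{proof}

\subsection{Localization}
We define the \emph{contribution} of an open and closed subset $Z$ of $\Cr(v)$ by
\begin{equation}\label{eq:IZ}
I_Z^w:=\sum_G(-1)^{\codim G}\ind(Z,G)\,\one^w_{\bfO_G}.
\end{equation}

\begin{Theorem}\label{thm:loc}
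Let $P$ be a polytope with a weight $w$, let $v$ be continuous, and let $\Cr(v)$ be the disjoint union of compact sets $Z_1,\dots,Z_r$. Then
\begin{equation}\label{eq:loc}
\one_P^w=\sum_{k=1}^rI^w_{Z_k},
\end{equation}
and each $I^w_{Z_k}$ is a finite sum of elements of the spaces $\PK(p,v(p))$ with $p\in Z_k$. A regular critical point $p$ contributes $\ind(p)\,\Phi^w_{p,v(p)}$.
\end{Theorem}

\begin{proof}
Formula \eqref{eq:loc} follows from \eqref{eq:wO} and Lemma~\ref{le:index}(i). The last assertion is Lemma~\ref{le:index}(ii). Fix $Z=Z_k$ and $U$ as above. We prove the remaining assertion by perturbing $v$ and passing to the limit.

{\bf Step 1:} Let $v_n\to v$ be as in Lemma~\ref{le:index}(iii). If fields converge uniformly to $v$, any limit of their critical points lies in $\Cr(v)$, since we can pass to a subsequence contained in one set $F^\circ$. So, for large $n$, no field on the segment from $v$ to $v_n$ has a critical point on $\partial U$. The zeros of the corresponding maps $N_G$ are then uniformly bounded and avoid the boundary of $\pi_G^{-1}(U)$. Homotopy invariance of the degree and Lemma~\ref{le:index}(ii) give
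\begin{equation}\label{eq:pert}
I_Z^w=\sum_{q\in\Cr(v_n)\cap U}\ind(q)\,\Phi^w_{q,v_n(q)},
\end{equation}
where the indices are those of $v_n$.

{\bf Step 2:} The function $\Phi^w_{q,\xi}$ is determined by the set $\PM(q,\xi)$, and there are finitely many such sets. Take $n$ so large that every set occurring in \eqref{eq:pert} occurs for infinitely many values of $n$. Let $\PM$ be one of them, with smallest element $F$ and associated function $\Phi$. Along a subsequence there are points $q_m\in F\cap U$ with $\PM(q_m,v_m(q_m))=\PM$ that converge to a point $p$. Then $p\in F$ and $p\in\overline U\cap\Cr(v)=Z$. Every face in $\PM$ contains $p$, so $\Phi\in\PK(p,0)$. If $\Phi(x)\ne0$, Proposition~\ref{prop:pol} gives $\la v_m(q_m),x-q_m\ra\ge0$ along the subsequence, and hence $\la v(p),x-p\ra\ge0$. Therefore $\Phi\in\PK(p,v(p))$.
\end{proof}

\section{Polytope decompositions}\label{se:dec}

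\subsection{Independence of polarized cones}
For $v_\eps$, uniqueness can be proved by a sweep, as in \cite{Ha}: the term based nearest to $\eps$ is the only one that is nonzero near its base point. This argument fails for $-v_\eps$, and in general there is no function along which to sweep. We use instead the duality of cones, which is a valuation by \cite{L1}.

\begin{Theorem}\label{thm:indep}
Let $p_1,\dots,p_n$ be distinct points and let $\xi_1,\dots,\xi_n\in\R^d$. The sum $\sum_i\PK(p_i,\xi_i)$ is direct if and only if there are no $i\ne j$ such that
\begin{equation}\label{eq:pair}
\la\xi_i,p_i-p_j\ra=\la\xi_j,p_i-p_j\ra=0.
\end{equation}
If the sum is direct and contains $\one_A$ for an affine subspace $A$, then $p_i\in A$ and $\xi_i\perp A$ for some $i$.
\end{Theorem}

\begin{proof}
If \eqref{eq:pair} holds, the characteristic function of the line through $p_i$ and $p_j$ lies in two of the summands. Assume from now on that \eqref{eq:pair} holds for no pair.

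{\bf Step 1:} There is a linear functional $e$ on $\PP$ with $e(\one_Q)=1$ for every polyhedron $Q$ \cite[\S I.7]{B}. For $\eta\in\R^d$ and $c\in\R$, put
$$L_{\eta,c}(f):=e\big(f\,\one_{\{\la\eta,\cdot\ra=c\}}\big)-\lim_{\delta\downarrow0}e\big(f\,\one_{\{\la\eta,\cdot\ra=c-\delta\}}\big).$$
The image of $Q$ under $\la\eta,\cdot\ra$ is a closed interval. So $L_{\eta,c}(\one_Q)$ is $1$ if $c$ is its minimum, and $0$ otherwise. It follows that, for $f=\sum_ka_k\one_{p+C_k}\in\PK(p,0)$,
\begin{equation}\label{eq:L}
L_{\eta,c}(f)=\begin{cases}\hat f(\eta)&\text{if }c=\la\eta,p\ra,\\0&\text{otherwise,}\end{cases}
\qquad\text{where }\hat f=\sum_ka_k\one_{C_k^*}
\end{equation}
and $C^*=\{\eta\mid\la\eta,\cdot\ra\ge0\text{ on }C\}$. In particular $f\mapsto\hat f$ is a well defined linear map. It is injective, because $C^{**}=C$. If $f\in\PK(p,\xi)$, we may assume that the closed convex cones $C_k^*$ all contain $\xi$. Hence, for each $\eta$,
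\begin{equation}\label{eq:right}
\hat f(\eta+t\xi)=\hat f(\eta)\quad\text{for all small }t>0.
\end{equation}

{\bf Step 2:} Let $f=\sum_if_i$, with $f_i\in\PK(p_i,\xi_i)$ not all zero. Choose a finite arrangement of linear hyperplanes, including all the $(p_i-p_j)^\perp$, such that every $\hat f_i$ is constant on each relatively open cell. Call a cell \emph{active} if some $\hat f_i$ is nonzero on it. Active cells exist by injectivity. Let $\sigma$ be a maximal one, that is, one contained in the closure of no other active cell.

Suppose that $\hat f_i\ne0$ on $\sigma$, and let $\eta\in\sigma$. By \eqref{eq:right}, for small $t>0$ the point $\eta+t\xi_i$ lies in an active cell whose closure contains $\sigma$. This cell must be $\sigma$, so
\begin{equation}\label{eq:span}
\xi_i\in\spn\sigma.
\end{equation}
If also $\hat f_j\ne0$ on $\sigma$ with $j\ne i$, then $\la\eta,p_j\ra\ne\la\eta,p_i\ra$. Indeed, otherwise $\sigma\subseteq(p_i-p_j)^\perp$, and \eqref{eq:span} for $i$ and $j$ would give \eqref{eq:pair}. So \eqref{eq:L} yields
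\begin{equation}\label{eq:nonzero}
L_{\eta,\la\eta,p_i\ra}(f)=\hat f_i(\eta)\ne0\quad\text{for all }\eta\in\sigma.
\end{equation}
Thus $f\ne0$, and the sum is direct.

{\bf Step 3:} Suppose that $f=\one_A$. Fix $a\in A$ and let $A^\perp=\{\eta\mid\eta\perp A\}$. Now $L_{\eta,c}(f)\ne0$ exactly when $\eta\in A^\perp$ and $c=\la\eta,a\ra$. By \eqref{eq:L}, every point of $A^\perp$ lies in an active cell. By \eqref{eq:nonzero}, every maximal active cell lies in $A^\perp$. So some maximal active cell $\sigma$ spans $A^\perp$. Choose $i$ with $\hat f_i\ne0$ on $\sigma$. Then \eqref{eq:span} gives $\xi_i\perp A$, and \eqref{eq:nonzero} gives $\la\eta,p_i-a\ra=0$ for all $\eta\in\sigma$, that is, $p_i\in A$.
\end{proof}

\begin{Remark}\label{rmk:ae}
A direct sum as above remains direct modulo functions that vanish almost everywhere. Indeed, suppose that $\sum f_i=0$ almost everywhere. For a generic vector $u$, the functions $x\mapsto\lim_{t\downarrow0}f_i(x+tu)$ lie in $\PK(p_i,\xi_i)$, agree with the $f_i$ almost everywhere, and add up to zero everywhere.
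\end{Remark}

\subsection{Decomposition formulas}
We can now prove our main result.

\begin{Theorem}\label{thm:main}
Let $P$ be any polytope of dimension $d$ in $\R^d$, let $w$ be any weight on its faces, and let $v:\R^d\to\R^d$ be any continuous field.
\begin{enumerate}
\item[(i)] The function $\one_P^w$ has a $v$-decomposition whose nonzero terms are based at critical points of $P$.
\item[(ii)] If $v$ is strictly pseudomonotone, the only $v$-decomposition of $\one^w_P$ is
\begin{equation}\label{eq:first}
\one_P^w=\sum_{p\in\Cr(v)}\Phi^w_{p,v(p)}.
\end{equation}
\item[(iii)] If $-v$ is strictly pseudomonotone, the only $v$-decomposition of $\one^w_P$ is
\begin{equation}\label{eq:second}
\one_P^w=\sum_{p\in\Cr(v)}\Psi^w_{p,-v(p)}.
\end{equation}
\item[(iv)] If $d\ge2$ and neither $v$ nor $-v$ is strictly pseudomonotone, then $\one_P^w$ has infinitely many $v$-decompositions.
\end{enumerate}
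\end{Theorem}

\begin{proof}
Part (i) is Theorem~\ref{thm:loc} with $r=1$.

Let $v$ be strictly pseudomonotone and let $G$ be a face. Since $N_G$ has degree $1$, it has a zero, so $G\in\PM(p,v(p))$ for some $p$. This point is unique. Indeed, a second point $q$ would satisfy $\la v(p),q-p\ra\ge0\ge\la v(q),q-p\ra$. Hence the nonempty sets $\PM(p,v(p))$, $p\in\Cr(v)$, partition the faces of $P$, and in particular $\Cr(v)$ is finite. Grouping the terms of \eqref{eq:wO} according to this partition gives \eqref{eq:first}. The same argument, applied to $-v$ and \eqref{eq:wC}, gives \eqref{eq:second}. Both are $v$-decompositions by Proposition~\ref{prop:pol}. In both cases no line has two critical points, so uniqueness follows from Theorem~\ref{thm:indep}.

In case (iv), Proposition~\ref{prop:dich} provides a line $A$ with two critical points. We can add any multiple of $\one_A$ at one of them and subtract it at the other.
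\end{proof}

For the norm-square, put $\varphi(\eps,F)=1$ if $\beta(\eps,F)\in F^\circ$, and $\varphi(\eps,F)=0$ otherwise. Let $\PM_\eps(F)$ be the set of faces whose nearest point to $\eps$ lies in $F^\circ$. By Example~\ref{ex:eps}, the theorem takes the following form.

\begin{Corollary}\label{cor:eps}
For every polytope $P$ of dimension $d$, every weight $w$ and every $\eps\in\R^d$,
\begin{align*}
\one_P^w&=\sum_F\varphi(\eps,F)\Big(\sum_{G\in\PM_\eps(F)}(-1)^{\codim G}\one^w_{\bfO_G}\Big)\\
&=\sum_F\varphi(\eps,F)\Big(\sum_{G\in\PM_\eps(F)}(-1)^{\dim G}\one^w_{\bfC_G}\Big).
\end{align*}
The term of $F$ is based at $\beta(\eps,F)$. It is polarized by $\beta(\eps,F)-\eps$ in the first line and by $\eps-\beta(\eps,F)$ in the second. These are the only decompositions of $\one^w_P$ for the fields $v_\eps$ and $-v_\eps$.
\end{Corollary}

\begin{Remark}
By Example~\ref{ex:simple}, the two lines contain Theorems 4.1 and 4.2 of \cite{AG1}. The extra sign $(-1)^{\dim F}$ in the latter is the index of $-v_\eps$ along $F$. The first line also holds for unbounded $P$, since \eqref{eq:wO} does and every face still has a unique nearest point.
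\end{Remark}

\subsection{Other decomposition formulas}
The space $\PP$ contains the weighted characteristic functions of unbounded polyhedra and the characteristic functions of all finite unions of polyhedra. For this whole space, the fields that give existence and uniqueness can be described without any continuity assumption.

\begin{Theorem}\label{thm:any}
Let $v:\R^d\to\R^d$ be an arbitrary map. Then
$$\PP=\bigoplus_{p\in\R^d}\PK(p,v(p))$$
if and only if every affine subspace of $\R^d$ has exactly one critical point.
\end{Theorem}

\begin{proof}
Two critical points of an affine subspace are also critical points of the line through them. So, by Theorem~\ref{thm:indep}, the sum is direct if and only if each affine subspace has at most one critical point. If the sum is direct and equal to $\PP$, the same theorem shows that each has at least one.

Conversely, assume that each affine subspace has a critical point. Every polyhedron is a face of one of dimension $d$. So, by \eqref{eq:wO}, the functions $\one^w_{\bfO_F}$, for all $P$, $w$ and $F$, span $\PP$. We decompose them by descending induction on $\dim F$. Such a function is a weighted characteristic function $\one_K^{w'}$ of the polyhedron $K=\{x\mid\ell_i(x)\le0,\ i\in J_F\}$, whose smallest face is $\Delta_F$. Let $p$ be a critical point of $\Delta_F$, and apply \eqref{eq:wO} and \eqref{eq:PhiPsi} to $K$. Since $\Delta_F\in\PM(p,v(p))$, the difference $\one_K^{w'}-\Phi^{w'}_{p,v(p)}$ is a combination of functions $\one^{w'}_{\bfO_G}$ with $\dim G>\dim F$; it is zero if $\dim F=d$. The result follows from the induction hypothesis and Proposition~\ref{prop:pol}.
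\end{proof}

\begin{Example}
The theorem applies to $v(p)=s(p)(p-\eps)$ for any function $s:\R^d\to\{1,-1\}$. So one may choose between the two polarizations of \cite{AG1} independently at each point, and there is still exactly one decomposition.
\end{Example}

We now fix a polytope and prove a converse to Theorem~\ref{thm:loc}. Consider a finite family of triples $(F_j,\xi_j,n_j)$, where $F_j$ is a face, $\xi_j\perp F_j$ and $n_j\in\Z$. Faces may be repeated. Write $\PM_j$ and $\Phi_j^w$ for $\PM(p,\xi_j)$ and $\Phi^w_{p,\xi_j}$, with $p$ any point of $F_j^\circ$. Call the family \emph{nondegenerate} if each $\xi_j$ is generic at $F_j$, each $n_j$ is $\pm1$, and each vertex of $P$ occurs exactly once.

\begin{Theorem}\label{thm:converse}
For any polytope $P$ of dimension $d$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\one_P=\sum_jn_j\Phi_j$ almost everywhere;
\item[(b)] $\one_P^w=\sum_jn_j\Phi^w_j$ everywhere, for every weight $w$;
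\item[(c)] $\sum_{j:\,G\in\PM_j}n_j=1$ for every face $G$.
\end{enumerate}
For a nondegenerate family they are also equivalent to:
\begin{enumerate}
\item[(d)] there is a continuous field $v$ whose critical set consists of distinct regular points $p_j\in F_j^\circ$ with $v(p_j)=\xi_j$ and $\ind(p_j)=n_j$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By \eqref{eq:wO}, (c) implies (b), which implies (a). By Lemma~\ref{le:index}, (d) implies (c).

{\bf Step 1:} We show that (a) implies (c). Put $a_G=1-\sum_{j:\,G\in\PM_j}n_j$. By (a) and \eqref{eq:wO}, the function $\sum_G(-1)^{\codim G}a_G\one_{\bfO_G(P)}$ vanishes almost everywhere. Suppose that $F$ is a maximal face with $a_F\ne0$, and let $p\in F^\circ$. If $G\not\supseteq F$, then $\ell_i(p)>0$ for some $i\in J_G$, so $\bfO_G(P)$ misses a neighborhood of $p$. Near $p$ our function is therefore $\pm a_F\one_{\bfO_F(P)}$. This is a contradiction, since $\bfO_F(P)$ is open and has $p$ in its closure.

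{\bf Step 2:} Assuming (c) and nondegeneracy, we construct $v$ face by face, in order of increasing dimension. At a vertex $F_j$ we put $v=\xi_j$; here $n_j=1$ by (c). Suppose that $v$ is defined on the boundary of a face $G$ of dimension $k\ge1$. A zero of $v_G$ on $\partial G$ would be one of the points $p_j$, with $\xi_j\perp G$. By genericity there is none.

Extend $v_G$ provisionally to $G$ by $v_G(o+t(y-o))=t\,v_G(y)$, where $o\in G^\circ$ is fixed, $y\in\partial G$ and $0\le t\le1$. On the polytope $G\subset\Delta_G$, the critical points of this field are $o$ and the $p_j\in\partial G$, and all are regular. Lemma~\ref{le:index} for this polytope, followed by (c), gives
\begin{equation}\label{eq:deg}
\ind(o)=1-\sum_{j:\,F_j\subsetneq G,\ G\in\PM_j}n_j=\sum_{j:\,F_j=G}n_j.
\end{equation}

We now choose another extension of $v_G|_{\partial G}$, with one zero $p_j$ of index $n_j$ for each $j$ such that $F_j=G$, and no other zeros. If $k=1$, then $\ind(o)$ is half the change in the sign of $v_G$ along the edge. By \eqref{eq:deg}, the number of required zeros has the right parity, and a function with that many simple zeros has the required indices. If $k\ge2$, take disjoint closed balls in $G^\circ$ with centers $p_j$, and on each of them a linear field with determinant $n_j$. Let $X$ be the complement of their interiors in $G$. It is a compact connected oriented $k$-manifold, and by \eqref{eq:deg} the map $v_G:\partial X\to\R^k\setminus\{0\}$ has degree zero. By Hopf's extension theorem \cite[Chapter 5, \S1]{Hi}, such a map extends to $X$ without zeros.

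Finally, Tietze's theorem extends the component $v-v_G$ from $\partial G$ to $G$, with value $\xi_j$ at each new point $p_j$. Once $v$ is defined on $P$, we extend it to $\R^d$ as $v\circ\pi_P$.
\end{proof}

\begin{Example}
Take each face $F$ once, with $n_F=(-1)^{\dim F}$ and with $\xi_F$ attaining its minimum on $P$ exactly along $F$. Then $\PM_F=\{G\mid G\supseteq F\}$, so (c) is Euler's relation, and $\Phi^w_F=\one^w_{\bfC_F}$ by \eqref{eq:wO} for $\bfC_F(P)$. Thus the Brianchon-Gram formula of \emph{any} polytope is the localization formula of a continuous field. For moment polytopes of toric manifolds, a smooth version of this is proved in \cite{HK}.
\end{Example}

\begin{Example}
Let $P$ be simple, and flip an arbitrary set of edges at each vertex. By (c), the resulting signed cones add up to $\one_P$ if and only if every face has exactly one vertex at which none of its edges is flipped. In other words, the flipped edges must be the outgoing edges of an orientation of the graph of $P$ with a unique sink on each face.
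\end{Example}

\section{Decompositions with one cone per face}\label{se:single}

In \cite{AG1} each term is a single signed cone. We now determine when this is possible, taking $w\equiv1$. Let $p\in F^\circ$ and $\xi\perp F$. Write $\bfC_F(P)=\Delta_F+\sum_j\R^+\alpha_j$, where the \emph{generators} $\alpha_j$ span the edges of a pointed cone orthogonal to $F$. Let $C_+$ be the cone spanned by the generators with $\la\xi,\alpha_j\ra\ge0$, and $C_-$ the cone spanned by the others. Put $\alpha_j^+=\alpha_j$ in the first case and $\alpha_j^+=-\alpha_j$ in the second.

\begin{Theorem}\label{thm:single}
The function $\Phi_{p,\xi}$ agrees almost everywhere with a multiple of the characteristic function of a convex set if and only if $\spn C_+\cap\spn C_-=\{0\}$. In that case
\begin{equation}\label{eq:single}
\Phi_{p,\xi}=(-1)^{\dim C_-}\,\one_{\Delta_F+C_+-C_-^\circ}.
\end{equation}
\end{Theorem}

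\begin{proof}
Replacing $P$ by $\bfC_F(P)$ does not change $\Phi_{p,\xi}$, and this function is invariant under translations along $\Delta_F$. So we may assume that $P$ is a pointed cone with vertex $p=0$.

Suppose that the two spans meet only in $0$. Then $P$ is the direct sum of $C_+$ and $C_-$, and $\PM(0,\xi)$ consists of the faces $G$ of $C_+$. For these we have $\bfO_G(P)=\bfO_G(C_+)-C_-^\circ$. So \eqref{eq:single} follows from \eqref{eq:opp} with $E=C_+$.

For the converse we may assume that $\dim P\ge2$. For a face $E$, consider the function
$$\Phi_E:=\sum_{G\in\PM(0,\xi),\ G\subseteq E}(-1)^{\dim E-\dim G}\one_{\bfO_G(E)}$$
on $\Delta_E$, and let $S_E$ be its essential support for the Lebesgue measure of $\Delta_E$. Let $E'$ be a facet of $E$. Cross $\Delta_{E'}$ at a generic point, towards the side that contains $E$. Then $\one_{\bfO_G(E)}$ jumps by $-\one_{\bfO_G(E')}$ if $G\subseteq E'$, and does not jump otherwise. Hence $\Phi_E$ jumps by $\Phi_{E'}$, and in particular $S_{E'}\subseteq S_E$. For an edge $E=\R^+\alpha_j$ we find directly that $S_E=\R^+\alpha_j^+$. Consequently $S_P$ contains all the vectors $\alpha_j^+$, and $S_{E'}\ne\varnothing$ for every facet $E'$ of $P$. The latter means that $\Phi_P=\Phi_{0,\xi}$ has a nonzero jump along a nonempty open subset of each hyperplane $\ell_i=0$.

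Now let $\Phi_P=c\,\one_K$ almost everywhere, with $K$ convex. Since $S_P\ne\varnothing$, we have $S_P=\overline K$. Each hyperplane $\ell_i=0$ has a nonempty open subset contained in $\partial K$, so it supports $K$. If $\ell_i\ge0$ on $K$, then $\ell_i(\alpha_j^+)\ge0$ for all $j$, and so $\ell_i$ vanishes on $C_-$. If $\ell_i\le0$ on $K$, it vanishes on $C_+$. A vector lying in both spans is thus annihilated by all the $\ell_i$. It is zero because $P$ is pointed.
\end{proof}

\begin{Corollary}\label{cor:simple}
A polytope $P$ of dimension $d$ is simple if and only if, for a dense set of points $\eps$, the function $\one_P$ has a $v_\eps$-decomposition in which every term is a multiple of the characteristic function of a convex cone.
\end{Corollary}

\begin{proof}
For simple $P$ use Example~\ref{ex:simple} with all $q_i=1$. Otherwise, the generators at some vertex $p$ satisfy a nontrivial relation $\sum a_j\alpha_j=0$, which we take with minimal support. No two generators are proportional, so there is a vector $\xi$, orthogonal to none of them, that takes both signs on this support. The part of the sum with $\la\xi,\alpha_j\ra>0$ is nonzero by minimality, and it lies in $\spn C_+\cap\spn C_-$. By Theorem~\ref{thm:single}, $\Phi_{p,p-\eps}$ is not of the required form for any $\eps$ near $p-\xi$. By Corollary~\ref{cor:eps}, it is the term at $p$ of every $v_\eps$-decomposition.
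\end{proof}

By Remark~\ref{rmk:ae}, ignoring sets of measure zero does not help. The corollary also holds for $-v_\eps$, because $\Psi_{p,\xi}(x)=(-1)^d\Phi_{p,\xi}(2p-x)$ almost everywhere. We end by showing that arbitrarily many signed cones may be needed at one vertex.

\begin{Example}
For $n\ge3$, let $Q\subset\R^3$ be the antiprism with vertices
$$\big(\cos(k\pi/n),\ \sin(k\pi/n),\ (-1)^k\big),\qquad 0\le k<2n,$$
and let $T$ be its top $n$-gon. Let $P\subset\R^4$ be the pyramid with apex $0$ and base $Q\times\{1\}$. For $\eps$ near $-e_3$, the set $\PM(0,-\eps)$ consists of the apex and the pyramids over the faces of $T$.

The vertical projection of $Q$ is a regular $2n$-gon. Points of $T^\circ$ and midpoints of edges of $T$ project to its interior, so from these points the direction $-e_3$ enters the interior of $Q$. On the other hand, the vertical line through a vertex of $T$ meets $Q$ only at that vertex. Hence $e_3$ lies in the open cone $\bfO_G(P)$ when $G$ is the pyramid over $T$ or over one of its $n$ edges, and outside the closure of $\bfO_G(P)$ for the other faces in $\PM(0,-\eps)$. These pyramids have codimensions $1$ and $2$ respectively, so
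$$\Phi_{0,-\eps}=n-1\quad\text{in a neighborhood of }e_3.$$
By uniqueness, any $v_\eps$-decomposition of $\one_P$ into cones with coefficients $\pm1$ uses at least $n-1$ cones at the apex.
\end{Example}

\begin{thebibliography}{GKM}

\bibitem[AG1]{AG1} J. Agapito and L. Godinho, \emph{New polytope decompositions and Euler-Maclaurin formulas for simple integral polytopes}, arXiv:math/0512475.

\bibitem[AG2]{AG2} J. Agapito and L. Godinho, \emph{Cone decompositions of non-simple polytopes}, J. Symplectic Geom. \textbf{14} (2016).

\bibitem[B]{B} A. Barvinok, \emph{A Course in Convexity}, Graduate Studies in Mathematics \textbf{54}, Amer. Math. Soc. (2002).

\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, London Math. Soc. Lecture Note Series \textbf{248}, Cambridge Univ. Press (1998).

\bibitem[GKM]{GKM} M. Goresky, R. Kottwitz and R. MacPherson, \emph{Discrete series characters and the Lefschetz formula for Hecke operators}, Duke Math. J. \textbf{89} (1997), 477--554.

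\bibitem[Ha]{Ha} C. Haase, \emph{Polar decomposition and Brion's theorem}, Contemp. Math. \textbf{374} (2005), 91--99; arXiv:math/0312095.

\bibitem[HK]{HK} M. Harada and Y. Karshon, \emph{Localization for equivariant cohomology with varying polarization}, Comm. Anal. Geom. \textbf{20} (2012), 869--947; arXiv:1012.3727.

\bibitem[Hi]{Hi} M. Hirsch, \emph{Differential Topology}, Graduate Texts in Mathematics \textbf{33}, Springer (1976).

\bibitem[KS]{KS} S. Karamardian and S. Schaible, \emph{Seven kinds of monotone maps}, J. Optim. Theory Appl. \textbf{66} (1990), 37--46.

\bibitem[KSW]{KSW} Y. Karshon, S. Sternberg and J. Weitsman, \emph{Euler-Maclaurin with remainder for a simple integral polytope}, arXiv:math/0307125.

\bibitem[L1]{L1} J. Lawrence, \emph{Valuations and polarity}, Discrete Comput. Geom. \textbf{3} (1988), 307--324.

\bibitem[L2]{L2} J. Lawrence, \emph{Polytope volume computation}, Math. Comp. \textbf{57} (1991), 259--271.

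\bibitem[P]{P} P.-E. Paradan, \emph{Formules de localisation en cohomologie \'equivariante}, Compositio Math. \textbf{117} (1999), 243--293.

\bibitem[Pe]{Pe} C. Peterson, \emph{A degenerate version of Brion's formula}, arXiv:2409.09544.

\bibitem[R]{R} S. Robinson, \emph{Normal maps induced by linear transformations}, Math. Oper. Res. \textbf{17} (1992), 691--714.

\bibitem[V]{V} A. Varchenko, \emph{Combinatorics and topology of the arrangement of affine hyperplanes in the real space}, Functional Anal. Appl. \textbf{21} (1987), 9--19.

\end{thebibliography}
\end{document}
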